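\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Sharp limits on gravitational wave amplification in preheating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive optimal mode-by-mode limits on the amplification of free
gravitational waves, valid for any flat expanding background that
obeys the null energy condition. The graviton number of a mode is
at all times its de Sitter value multiplied by the squared modulus
of a characteristic function, so that no inflaton oscillation can
lift it above that value. For given $k_*=\int H\,da$, the least upper
bound on the final number is $\sinh^2(k_*/2k)$. If $\ln H$ stays
within $\delta$ of a time-averaged model with equation of state
$\bar w$, then the worst-case fractional error in the relic
amplitude caused by averaging is
$4\delta\ln(1/\delta)/[\pi(1+3\bar w)]+O(\delta)$. The proofs rest on
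a sign property of the Maxwell-Weyl equations.
\end{abstract}

\section*{1. Introduction}

Inflation turns the zero-point motion of the gravitational field
into a relic wave background (Grishchuk 1975, Starobinsky 1979). For
the metric $ds^2=a^2[-d\eta^2+(\delta_{ij}+f_{ij})dx^idx^j]$, and in
the absence of anisotropic stress, each polarization and Fourier mode
of the transverse traceless field $f_{ij}$ has an amplitude $f$
obeying
\begin{equation}\label{1}
f''+2aHf'+k^2f=0\,,
\end{equation}
where $H=a'/a^2$. The amplitude is conserved in the limit $k/aH\to0$
(see, e.g., Weinberg 2004). At finite $k$ it depends on the whole
expansion history.

That history is far from smooth during preheating, when the inflaton
oscillates and can drive other fields into resonance (Kofman et al.\
1997). Bassett (1997) found that gravitational waves also resonate if
the expansion is neglected. Tilley and Maartens (2000) restored the
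expansion, and integrated the equations for the Weyl tensor with
quadratic and quartic potentials, for one super-Hubble and one
sub-Hubble mode in each case. Comparing with time-averaged models,
they saw an imprint of the oscillations but no significant
amplification.

The imprint has since been calculated for many potentials. Ema et
al.\ (2020) found a high-frequency tail in the quadratic case, and
other cases have been treated by Boltzmann, stationary-phase and
numerical methods (Choi et al.\ 2024, Mudrunka and Nakayama 2026,
Wang, Wu and Xu 2026, Wang, Xu and Zhao 2026). For E-model
potentials, Koutvitsky and Maslov (2026) estimate that tensor modes
cross the resonance bands too fast to grow. Time-averaging has been
justified to leading order in the ratio of oscillation period to
Hubble time (Turner 1983, Cembranos et al.\ 2016).

Exact results for general histories are scarcer. Visser (1999) showed
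that for $\phi''+(k^2-J)\phi=0$, with $J$ vanishing at early and late
times, the Bogoliubov coefficient obeys
\begin{equation}\label{2}
|\beta|\le\sinh\left(\frac1{2k}\int|J|\,d\eta\right)
\end{equation}
(see also Boonserm and Visser 2008). Ageeva and Stepanov (2026) used
trace identities to obtain sum rules and lower bounds for graviton
production in bouncing universes. As they point out, their bounds
apply to integrals over $k$ and do not control individual modes.

In this paper we determine how large the effect on an individual
mode can be, without restricting the potential, the number of fields
or the oscillation frequency. Sections 2 and 3 set out the background
and Maxwell-Weyl equations. In Section 4 we prove three theorems.
Theorem 1 gives an exact representation of the imprint, and shows
that de Sitter space maximizes the graviton number. Theorem 2 finds
the largest final number for given $\int H\,da$. Theorem 3 bounds the
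error of time-averaging uniformly in $k$, with the best possible
leading coefficient. To our knowledge these results are new, apart
from the upper bound in Theorem 2, which is Eq.~(\ref{2}) applied to
the magnetic Weyl amplitude. Section 5 discusses their scope.

\section*{2. Background equations}

With $\kappa^2=8\pi G$, a flat background satisfies
\begin{equation}\label{3}
3H^2=\kappa^2\rho\,,\qquad
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{\kappa^2(\rho+p)}{2H^2}\,.
\end{equation}
We use $N=\ln a$ as time, and a subscript $N$ for $d/dN$. A
\emph{history} is a positive, continuous, piecewise smooth function
$H(a)$. We call it \emph{admissible} if it is non-increasing, which
is the null energy condition $\epsilon\ge0$. This covers any number
of homogeneous, minimally coupled scalar fields with any potential,
together with ordinary perfect fluids. Non-negative potentials give
$\epsilon\le3$. Conversely, any smooth history with $\epsilon>0$ is
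produced by a single field, with $\kappa\varphi_N=\sqrt{2\epsilon}$
and $\kappa^2V=(3-\epsilon)H^2$.

A time-averaged model is a second history $\bar H(a)$. Its quantities
carry a bar, and we measure the departure from it by
\begin{equation}\label{4}
u=\ln(\bar H/H)\,,\qquad u_N=\epsilon-\bar\epsilon\,.
\end{equation}

We will need a bound on $u$ for $V\propto\varphi^{2n}$, $n=1,2,\dots$,
for which $\bar\epsilon=3n/(n+1)$ (Turner 1983). Define the envelope
$\Phi>0$ by $V(\Phi)=\rho$, so that $H\propto\Phi^n$, and let
$q=\kappa^2\varphi\dot\varphi/[2(n+1)H]$. Then $|q|\le\kappa\Phi$,
and the Klein-Gordon equation gives the exact virial relation
\begin{equation}\label{5}
\epsilon-\bar\epsilon=q_N+(3-\epsilon)q\,.
\end{equation}
We have $\dot\rho=-3H\dot\varphi^2$, and the only solution with
$\dot\varphi\equiv0$ is $\varphi=0$. Hence $\Phi$ decreases to zero,
and $a\to\infty$ because $\epsilon\le3$. Once $\kappa\Phi\le1/6$,
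Eq.~(\ref{5}) shows that $\ln H$ falls by at least $\ell-1/3$ in the
next $\ell$ e-folds, so that $\int_N^\infty\Phi\,dN\le2n\Phi(N)$. We
can therefore normalize $\bar H\propto a^{-\bar\epsilon}$ so that
$u=q-\int_N^\infty(3-\epsilon)q\,dN$. Thus, for $\kappa\Phi\le1/6$,
\begin{equation}\label{6}
|u|\le(1+6n)\kappa\Phi\,,\qquad
\int_N^\infty|u|\,dN\le2n(1+6n)\kappa\Phi\,.
\end{equation}
In particular, $u$ is bounded and integrable to the future for any
initial data.

\section*{3. Maxwell-Weyl mode equations}

In the covariant description (Hawking 1966, Maartens and Bassett
1998), the electric and magnetic Weyl tensors follow from the shear:
$E_{\mu\nu}=-\dot\sigma_{\mu\nu}-2H\sigma_{\mu\nu}$ and
$H_{\mu\nu}=\mbox{curl}\,\sigma_{\mu\nu}$. Following Challinor (2000),
we write the harmonic coefficients of $\sigma_{\mu\nu}$ and
$E_{\mu\nu}$ as $(k/a){\cal S}$ and $(k/a)^2{\cal E}$, where
${\cal S}=f'/2k$. Up to a change of parity, ${\cal S}$ is also the
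magnetic mode function. We define
\begin{equation}\label{7}
x=\frac{aH}k=\frac1y\,,\qquad \mu=af\,,\qquad B=-2a{\cal S}\,,\qquad
E=2a{\cal E}=\mu-xB\,.
\end{equation}
Then $(k\eta)_N=y$ and $x_N=(1-\epsilon)x$, and Eq.~(\ref{1}) takes
the two equivalent forms\footnote{The last of these equations reads
$\dot{\cal E}+H{\cal E}=(k/a+a\dot H/k){\cal S}$. Equation (18) of
Tilley and Maartens (2000) is printed with $3H{\cal E}$; the factor
$a^{-2}$ in the mode expansion reduces this to $H{\cal E}$.}
\begin{align}
\mu_N&=\mu-yB\,, & B_N&=y\mu-B\,,\label{8}\\
B_N&=yE\,, & E_N&=-yB+\epsilon xB\,.\label{9}
\end{align}
In the Maxwell-Weyl form (\ref{9}), free oscillation is disturbed by a
single term, whose sign is fixed by the null energy condition. In
conformal time,
\begin{equation}\label{10}
B''+(k^2-Q)B=0\,,\qquad Q=\epsilon a^2H^2\ge0\,,\qquad
Q\,d\eta=-a\,dH\,.
\end{equation}
This is the image of the usual equation for $\mu$ under the duality
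$a\to1/a$ (Brustein et al.\ 1998). We use the norms
\[
P=|\mu|^2+|B|^2\,,\qquad W=|E|^2+|B|^2\,,
\]
which measure the comoving energy and Bel-Robinson super-energy of
the mode.

Suppose that $\int H\,da$ converges at $a=0$, as it does for an
inflationary past. Since $H$ is monotonic, $aH\to0$ and $Q$ is
integrable at early times. The \emph{vacuum mode} is the unique
solution with $e^{ik\eta}(E,B)\to(1,i)$ as $a\to0$. It has the
conserved Wronskian ${\rm Im}(\mu^*B)={\rm Im}(E^*B)=1$. The graviton
number per mode and the tensor power spectrum are
\begin{equation}\label{11}
n_k=\tfrac14(P-2)=\tfrac14|\mu+iB|^2\,,\qquad
{\cal P}_T=\frac{2\kappa^2}{\pi^2}\,k^2|f|^2\,.
\end{equation}
Here $n_k$ is defined at all times by writing the mode energy as
$(n_k+\frac12)k/a$. If $\int H\,da$ also converges at $a=\infty$, then
$n_k$ tends to the usual $|\beta_k|^2$, which we denote by
$n_k^{\rm out}$.

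\section*{4. Analytic results}

\subsection*{4.1 The de Sitter ceiling}

\noindent\textbf{Theorem 1.} \emph{Let the history be admissible.}

\emph{(a) For every solution of Eq.~(\ref{1}), the quantity
$H|B|+(k/a)|E+iB|$ is non-increasing.}

\emph{(b) Suppose that $H\to H_{\rm dS}<\infty$ as $a\to0$. For each
$a$ there is a probability distribution of a variable $\tau\ge0$,
independent of $k$, such that for all $k>0$}
\begin{equation}\label{12}
n_k(a)=\left(\frac{aH_{\rm dS}}{2k}\right)^2
\left|\langle e^{2ik\tau}\rangle\right|^2
\le\left(\frac{aH_{\rm dS}}{2k}\right)^2 .
\end{equation}
\emph{Equality holds if and only if the expansion up to $a$ is
exactly de Sitter.}

\medskip\noindent\emph{Proof.} Let
\[
U_1=-ie^{ik\eta}HB\,,\qquad U_2=-ie^{ik\eta}\,\frac ka\,(E+iB)\,.
\]
Equation (\ref{9}) becomes
\begin{equation}\label{13}
(U_1)_N=-\epsilon U_1+U_2\,,\qquad
(U_2)_N=\epsilon U_1-U_2+2iyU_2\,.
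\end{equation}
Since $\epsilon\ge0$, we have $|U_1|_N\le-\epsilon|U_1|+|U_2|$ and
$|U_2|_N\le\epsilon|U_1|-|U_2|$ almost everywhere. Adding these gives
(a).

For the vacuum mode, Eqs.~(\ref{7}) and (\ref{11}) give
\begin{equation}\label{14}
n_k=(a/2k)^2\,|U_1+U_2|^2\,.
\end{equation}
By Eq.~(\ref{9}), $|E+iB|_N\le\epsilon x|B|$. Hence
$|U_2|\le(H_{\rm dS}-H)\sup|B|$, with the supremum over earlier times,
and so $(U_1,U_2)\to(H_{\rm dS},0)$ as $a\to0$. Equation (\ref{13})
then integrates to
\begin{align*}
U_1(N)&=H(N)+\int_{-\infty}^N\frac{H(N)}{H(M)}\,U_2(M)\,dM\,,\\
U_2(N)&=\int_{-\infty}^N e^{M-N}\,e^{2ik[\eta(N)-\eta(M)]}\,
\epsilon(M)\,U_1(M)\,dM\,.
\end{align*}
We iterate, starting from $U_1^{(0)}=H$. Successive terms satisfy
\[
|U_2^{(j)}(N)|\,,~|U_1^{(j+1)}(N)|\le
\int_{-\infty}^N\epsilon\,|U_1^{(j)}|\,dM
\le H_{\rm dS}\frac{[\ln(H_{\rm dS}/H)]^{j+1}}{(j+1)!}\,.
\]
A bound of the same form holds for the remainder, so the series
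converges to the solution. It also converges when all the phase
factors are replaced by 1.

Each term is an integral of $e^{2ik\tau}$ against a non-negative
weight that does not depend on $k$, where $\tau$ is a sum of conformal
time intervals. Thus $U_1+U_2$ is the Fourier transform of a positive
measure. Its total mass is the sum of the series without phases. That
series solves Eq.~(\ref{13}) with $y=0$, for which $U_1+U_2$ is
constant, so the mass is $H_{\rm dS}$. This proves Eq.~(\ref{12}).
Finally, $U_1^{(0)}$ contributes an atom of mass $H>0$ at $\tau=0$, and
the other terms have no atoms. So $|\langle e^{2ik\tau}\rangle|=1$
precisely when $H=H_{\rm dS}$. \hfill$\square$

\medskip
The distribution has a simple meaning, in the spirit of Kac's (1974)
treatment of the telegraph equation. A two-state Markov process starts
in state 1. It jumps to state 2 at rate $\epsilon$ per e-fold, and
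back at unit rate, and $\tau$ is the conformal time spent in state 2.
The null energy condition makes the first rate non-negative. Inflaton
oscillations only modulate this rate.

As a check, let $H$ drop suddenly at $a_c$ from $H_{\rm dS}$ to a
constant $H_c$, and let $a\to\infty$. Then $\tau=0$ with probability
$H_c/H_{\rm dS}$, and otherwise $\tau$ is uniform on $[0,1/(a_cH_c)]$.
Equation (\ref{12}) reproduces the spectrum found by mode matching in
Eq.~(3.11) of Tian and Tokareva (2026).

Since $|\mu|^2\le P=4n_k+2$, Theorem 1 implies that, on all scales and
at all times,
\begin{equation}\label{15}
{\cal P}_T(k,a)\le\frac{2\kappa^2}{\pi^2}
\left(H_{\rm dS}^2+\frac{2k^2}{a^2}\right).
\end{equation}
It also restricts the shape of the imprint. The deficit
$D(k)=1-|\langle e^{2ik\tau}\rangle|^2$ equals
$2\langle\sin^2k(\tau-\tilde\tau)\rangle$, where $\tilde\tau$ is an
independent copy of $\tau$. Hence $D(jk)\le j^2D(k)$ for every
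positive integer $j$.

\subsection*{4.2 The largest possible resonance}

The ceiling (\ref{12}) rises with $a$, so a different bound is needed
for modes inside the Hubble radius at late times. Let
\begin{equation}\label{16}
k_*=\int_0^\infty H\,da\,.
\end{equation}
This scale contains no derivative of $H$. Oscillations with
$|u|\le\delta$ change it by at most a factor $e^\delta$, whatever their
frequency.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $k>0$ and a finite
$k_*>0$, and write $n_k^{\rm out}=\sinh^2r$ with $r\ge0$.}

\emph{(a) Over all admissible histories with this $k_*$,}
\begin{equation}\label{17}
\sup n_k^{\rm out}=\sinh^2(k_*/2k)\,.
\end{equation}

\emph{(b) Over those which also have $\epsilon\le3$,}
\begin{equation}\label{18}
\sup r=\frac{k_*}{2k}+O(1)\quad(k\le k_*)\,,\qquad
\sup r=\frac{3\sqrt3}{4\pi}\,\frac{k_*}k
+O\!\left(\frac{k_*^2}{k^2}\right)\quad(k\ge k_*)\,.
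\end{equation}

\noindent\emph{Proof.} Equation (\ref{9}) gives
$W_N=2\epsilon x\,{\rm Re}(E^*B)$. For any non-zero solution,
therefore,
\begin{equation}\label{19}
\left|\ln\frac{W(a_2)}{W(a_1)}\right|\le\int\epsilon x\,dN
=\frac1k\int_{a_1}^{a_2}a\,(-dH)\,.
\end{equation}
The real and imaginary parts of the vacuum vector $(E,B)$ are the
columns of a matrix with unit determinant, which is asymptotically
orthogonal as $a\to0$. Let its singular values be $e^{\pm r(a)}$. Then
$2r(a)$ is the largest gain in $\ln W$ since $a=0$ among real
solutions, and the vacuum mode has
\begin{equation}\label{20}
W=2\cosh2r(a)\,,\qquad |E+iB|=2\sinh r(a)\,,\qquad |B|\le e^{r(a)}\,.
\end{equation}
Monotonicity of $H$ and finiteness of $k_*$ imply that $aH\to0$ at both
ends. Hence $r=r(\infty)$, and integration by parts gives
$\int Q\,d\eta=k_*$. Equation (\ref{19}) now gives $r\le k_*/2k$.

To approach this value, write a real solution as
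$E+iB=\sqrt W e^{i\psi}$, so that
\begin{equation}\label{21}
(\ln W)'=\frac Qk\sin2\psi\,,\qquad \psi'=k-\frac Qk\sin^2\psi\,.
\end{equation}
Take a small $\gamma>0$ and a smooth periodic function $b(\psi)$, not
identically zero, with $0\le b\le\frac12$ and with support where
$\sin2\psi\ge1-\gamma$. Solve for $\psi$ with $Q=k^2\chi(\eta)b(\psi)$,
where $\chi$ is a smooth cut-off of compact support with
$0\le\chi\le1$. Since $k/2\le\psi'\le k$, the integral $\int Q\,d\eta$
grows without limit as the cut-off is widened. By continuity we can
make it equal to $k_*-\gamma k$. Now append a smooth non-negative tail
to $Q$, with integral $\gamma k$, equal to $2/\eta^2$ for large $\eta$.
Then $2r\ge(1-\gamma)(k_*/k-\gamma)-\gamma$.

This $Q$ belongs to an admissible history. Solve $z''=Qz$ backwards
from $z=1/\eta$. By convexity, $z$ is positive and decreasing, and it is
linear at early times. Then $a=1/z$ has $H=-z'>0$ and $-aH'=Q$, and
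runs from a de Sitter era to a radiation era. Letting $\gamma\to0$
proves (a).

For the first part of (b) we may assume $k_*>2\sqrt2\,k$. Between a de
Sitter era and a radiation era, insert an era with $\epsilon=1$ and
$aH=\sqrt2\,k$, of the duration required by $k_*$. In this era $Q=2k^2$,
and $\psi=\pi/4$ solves Eq.~(\ref{21}) and saturates Eq.~(\ref{19}).
The other two eras contribute $2\sqrt2\,k$ to $\int Q\,d\eta$. Thus
$r\ge k_*/2k-2\sqrt2$.

For the second part, let $h=aH$. Then $\int h^2d\eta=k_*$, $h\le k_*$,
$|h'|\le2h^2$ and $0\le Q\le3h^2$. The last inequality gives
\[
Q\sin2\psi\le\tfrac12Q+3h^2\left(\sin2\psi-\tfrac12\right)_+ ,
\]
where $(\cdot)_+$ is the positive part. The function
$(\sin2\psi-\frac12)_+$ has mean $\sqrt3/2\pi-1/6$. Let $g(\psi)$ be a
bounded antiderivative of this function minus its mean. By
Eq.~(\ref{21}),
\[
(h^2g)'=kh^2\,\frac{dg}{d\psi}+O(h^3+h^4/k)\,,
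\]
so $\int h^2(dg/d\psi)\,d\eta=O(k_*^2/k)$ for $k\ge k_*$. It follows
that
\[
\int Q\sin2\psi\,d\eta\le\frac{3\sqrt3}{2\pi}\,k_*+O(k_*^2/k)\,,
\]
which is the upper bound.

For the lower bound, take $\epsilon=3$ when $\sin2k\eta\ge\frac12$ and
$\epsilon=0$ otherwise, for $0\le\eta\le T$, with a de Sitter era before
and a radiation era after. The mean of $\epsilon$ is 1 and
$(1/h)'=\epsilon-1$, so $h=h_0[1+O(h_0/k)]$ on this interval. Let
$T\to\infty$ and $h_0\to0$ at fixed $k_*$. Then
$\int Q\sin2k\eta\,d\eta\to3\sqrt3\,k_*/2\pi$. The solution with
$\psi(0)=0$ has $|\psi-k\eta|\le k_*/k$, so replacing $k\eta$ by $\psi$
changes this integral by at most $2k_*^2/k$. \hfill$\square$

\medskip
Equation (\ref{19}) has two further uses. Firstly, it adapts the
ceiling to chaotic inflation, where $H$ is unbounded in the past. Let
the mode leave the Hubble radius at $a_c$, so that $k=a_cH_c$, and
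suppose that $\epsilon\le\epsilon_c<1$ at all earlier times. Then
\[
r(a_c)\le\frac1{2k}\int_0^{a_c}(H-H_c)\,da\le
\lambda\equiv\frac{\epsilon_c}{2(1-\epsilon_c)}\,.
\]
Theorem 1(a), with Eqs.~(\ref{14}) and (\ref{20}), shows that the
inequalities (\ref{12}) and (\ref{15}) hold for all $a\ge a_c$ with
\begin{equation}\label{22}
H_{\rm dS}\ \to\ H_c\left(e^\lambda+2\sinh\lambda\right)
=H_c\left[1+\tfrac32\epsilon_c+O(\epsilon_c^2)\right].
\end{equation}
Thus on super-Hubble scales the slow-roll spectrum is an upper limit,
up to this explicit correction, for every admissible later history.

Secondly, the map $(\mu,B)\to(E,B)$ has singular values
$\exp[\pm{\rm arcsinh}(x/2)]$, so that $|\ln(W/P)|\le x$. Using
$\epsilon x=x-x_N$ in Eq.~(\ref{19}), we find for any non-zero solution
and any $N'\ge N$ that
\begin{equation}\label{23}
\left|\ln\frac{P(N')}{P(N)}\right|\le2x(N)+\int_N^{N'}x\,dN\,.
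\end{equation}
For example, let $k=10(aH)_{in}$ at the start of preheating, and let
$H\le H_{in}(a/a_{in})^{-3/2}$ afterwards. Then the comoving amplitude
$\sqrt P$ never changes by more than a factor $e^{1/5}$, however the
oscillations are tuned.

\subsection*{4.3 The error of time-averaging}

We now set $a_{in}=1$, and evolve the same non-zero data $(f,f')$ from
$N=0$ in the true history and in a time-averaged one. We compare the
relic amplitudes $A=\lim_{N\to\infty}\sqrt P$ and $\bar A$. Let
$\nu=\bar\epsilon-1=(1+3\bar w)/2$, where $\bar w$ is the averaged
equation of state. It may vary smoothly, for instance from dust to
radiation. We assume, for some $\nu_0>0$, $\delta>0$ and $L\ge1$, that
\begin{equation}\label{24}
\nu_0\le\nu\le L\,,\qquad|\nu_N|\le L\,,\qquad|u|\le\delta\le L\,,
\qquad|f'_{in}|\le Lk|f_{in}|\,.
\end{equation}
The last condition holds with $L=1$ for frozen modes and for de Sitter
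vacuum modes. The limits $A$ and $\bar A$ exist by Eq.~(\ref{23}).
Below, $C$ and the constants in $O(\cdot)$ depend only on $\nu_0$ and
$L$. We write $\ln_+=\max(\ln,0)$ and $\xi=\min(1,\bar H_{in}/k)$.

\medskip\noindent\textbf{Theorem 3.} \emph{(a) For every $k$ and every
admissible history satisfying Eq.~(\ref{24}),}
\begin{align}
|\ln(A/\bar A)|&\le\frac2{\pi\nu_0}\,\delta\ln_+\frac\xi\delta+C\delta\,,
\label{25}\\
|\ln(A/\bar A)|&\le C\left(\delta+\int_0^\infty|u|\,dN\right).
\label{26}
\end{align}

\emph{(b) Let $\bar w$ be constant, with $-\frac13<\bar w<1$ and
$\nu_0=\nu$, and let $\delta$ be sufficiently small. For every $k$, any
real data obeying Eq.~(\ref{24}), and either sign, there is a smooth
single-field history with $V>0$ and $|u|\le\delta$ for which}
\begin{equation}\label{27}
\ln(A/\bar A)=\pm\frac4{\pi(1+3\bar w)}\,\delta\ln_+\frac\xi\delta
+O(\delta)\,.
\end{equation}

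\noindent\emph{Proof.} Let $x_1=2Le^L$. Let $N_1\le N_2$ be the first
times $N\ge0$ at which $\bar x\le x_1$ and $\bar x\le\delta$
respectively. Since $\bar x_N=-\nu\bar x$,
\begin{equation}\label{28}
N_2-N_1\le\nu_0^{-1}\ln_+(\xi/\delta)+C\,.
\end{equation}

\emph{(i) An invariant of the averaged model.} Let $I$ be the final
value of $P$ that results when the state $(\mu,B)$ at time $N$ is
evolved onwards in the averaged model. It is a quadratic form in the
state, with real coefficients, and it is constant on averaged
solutions. By Eq.~(\ref{23}),
\begin{equation}\label{29}
|\ln(I/P)|\le(2+1/\nu_0)\,\bar x\,.
\end{equation}
Along the true solution, $I$ runs from $\bar A^2$ to $A^2$.

Put $X=|\mu|^2-|B|^2$ and $Y=2{\rm Re}(\mu^*B)$, so that $|X|,|Y|\le P$.
Equation (\ref{8}) gives
\begin{equation}\label{30}
P_N=2X\,,\qquad X_N=2P-2yY\,,\qquad Y_N=2yX\,.
\end{equation}
On averaged solutions it follows that
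\[
\left(P-\bar xY+\tfrac12\nu\bar x^2X\right)_N
=\nu\bar x^2P+\tfrac12(\nu\bar x^2)_NX=O(\bar x^2)P\,.
\]
Integrating to infinity and using Eq.~(\ref{23}), we find for $N\ge N_1$
that $I$ differs from $P-\bar xY$ by a quadratic form of norm
$O(\bar x^2)$. The true evolution differs from the averaged one by an
extra rotation of $(\mu,B)$, at the rate $y-\bar y=(e^u-1)/\bar x$.
Hence, on the true solution,
\begin{equation}\label{31}
\tfrac12(\ln I)_N=-(e^u-1)\left[X/P+O(\bar x)\right]
\qquad(N\ge N_1)\,.
\end{equation}

\emph{(ii) The interval $0\le N\le N_1$.} If $N_1>0$, then
$y,\bar y\le1/2L$ on this interval. The ratio $\zeta=B/\mu$ obeys
\[
\zeta_N=y(1+\zeta^2)-2\zeta\,,\qquad(\ln f)_N=-y\zeta\,.
\]
The disc $|\zeta|\le L$ contains the initial data, and is invariant in
both models. The difference $\Delta=\zeta-\bar\zeta$ between the two
models satisfies
\[
\Delta_N=(y-\bar y)(1+\zeta^2)+[\bar y(\zeta+\bar\zeta)-2]\Delta\,,
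\]
so that $|\Delta|_N\le C\delta\bar y$. Since
$\int_0^N\bar y\,dN\le\bar y/\nu_0$, we get
\begin{equation}\label{32}
|\zeta-\bar\zeta|+|\ln(f/\bar f)|\le C\delta\,\frac k{a\bar H}\,.
\end{equation}
At $N_1$, the form $I$ is uniformly comparable to $P$ by
Eq.~(\ref{29}). So $\ln I$ has changed by $O(\delta)$.

\emph{(iii) The interval $N_1\le N\le N_2$.} For any real solution, put
$\mu+iB=\sqrt Pe^{i\theta}$. Then $X/P=\cos2\theta$ and
$\theta_N=y-\sin2\theta$. Let $G(\theta)$ be a bounded antiderivative of
$|\cos2\theta|-2/\pi$. Then
$(\bar xG)_N=dG/d\theta+O(\delta)+O(\bar x)$. Over any interval of
length $\ell$ after $N_1$, this gives
\begin{equation}\label{33}
\int|\cos2\theta|\,dN=\left[\frac2\pi+O(\delta)\right]\ell+O(1)\,.
\end{equation}
Now $|e^u-1|\le\delta+C\delta^2$, and $\delta(N_2-N_1)\le C$. By
Eq.~(\ref{31}), $\frac12\ln I$ changes by at most
$(2/\pi)\delta(N_2-N_1)+C\delta$, and also by at most $C\int|u|\,dN$.
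Both bounds extend to complex solutions, because $I$ is the sum of its
values on the real and imaginary parts.

\emph{(iv) The interval $N\ge N_2$.} Here $\bar x\le\delta$ and
$x\le e^L\bar x$. By Eqs.~(\ref{23}) and (\ref{29}), $\ln I$ changes by
$O(\delta)$. This is the only step which uses the null energy condition
for the true history. Adding (ii)--(iv) and using Eq.~(\ref{28}) proves
(a).

\emph{(v) Extremal histories.} We lock a smoothed square wave to the
phase of the mode. A similar device is used to construct embedded
eigenvalues of Schr\"odinger operators (Atkinson and Everitt 1978). Let
$N_0\ge0$ be the first time at which $\bar x\le1$, so that
$\bar x(N_0)=\xi$. Let $\chi(N)$ rise smoothly from 0 to 1 on
$[N_0,N_0+1]$, with $|\chi_N|\le2$. Solve
$\theta_N=\bar ye^u-\sin2\theta$ with
\[
u=\mp\delta\,\chi\tanh\left(\frac{c\,\bar x}\delta\cos2\theta\right),
\qquad c=\tfrac1{24}\min(1+\nu,2-\nu)\,.
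\]
This defines a smooth function $u(N)$, and so a history. For
$\delta\le c$,
\[
|u_N|\le2\delta+c\,\bar x\,(\nu+2|\theta_N|)\le12c
\qquad(N\ge N_0)\,.
\]
Thus $\epsilon=1+\nu+u_N$ lies strictly between 0 and 3, and the history
is produced by a single field with $V>0$.

If $N_2\le N_0+1$, then Eq.~(\ref{27}) follows from (a). Otherwise, use
$s\tanh(\alpha s)\ge|s|-1/\alpha$, valid for $\alpha>0$, in
Eq.~(\ref{31}). On $[N_0+1,N_2]$ this gives
\[
\pm\tfrac12(\ln I)_N\ge\delta|\cos2\theta|-\frac{\delta^2}{c\,\bar x}
-C\delta(\delta+\bar x)\,.
\]
The last two terms integrate to $O(\delta)$. By Eq.~(\ref{33}), the
first integrates to $(2/\pi\nu)\delta\ln(\xi/\delta)+O(\delta)$. The rest
of the evolution contributes $O(\delta)$. Together with
Eq.~(\ref{25}), this proves (b). \hfill$\square$

\medskip
The null energy condition cannot be dropped from (a). If we take
$u=-\delta\tanh(10\cos2\theta)$, then Eqs.~(\ref{31}) and (\ref{33}) give
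$I\to\infty$ for every sufficiently small $\delta>0$.

For $V\propto\varphi^{2n}$, we can combine Eqs.~(\ref{6}) and (\ref{26}).
For any inflaton initial data, $|\ln(A/\bar A)|$ is bounded uniformly in
$k$, even if the oscillations last for ever. Moreover,
\begin{equation}\label{34}
\sup_k|\ln(A/\bar A)|\le C_n\,\kappa\Phi_{in}\qquad
\mbox{if}\quad\kappa\Phi_{in}\le\tfrac16\,,
\end{equation}
for wave data with $|f'_{in}|\le k|f_{in}|$, where $C_n$ depends only on
$n$. This includes the resonant modes of the quartic model, which the
expansion does not redshift out of resonance.

\section*{5. Conclusions}

The absence of strong amplification, seen numerically by Tilley and
Maartens (2000) in four examples, has a general origin in the sign of
$\rho+p$ in the Maxwell-Weyl equations. We have shown that: (1)
relative to de Sitter space, the imprint of any admissible history is a
suppression of $n_k$, given by a characteristic function; (2) the final
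graviton number is at most $\sinh^2(k_*/2k)$, and this cannot be
improved; (3) the worst-case error of time-averaging in the relic
amplitude is $(4/\pi)\delta\ln(1/\delta)$ for dust and
$(2/\pi)\delta\ln(1/\delta)$ for radiation, up to $O(\delta)$.

The second result identifies the property of the expansion that limits
resonance. It is the convergence of $\int H\,da$, which holds at late
times for constant $\bar w>-\frac13$. Equation (\ref{32}) explains how
the Weyl tensor can display oscillations that are irrelevant to the
microwave background. The change in $f$ is at most of order
$\delta k/aH$. In ${\cal E}=\frac12f(1-x\zeta)$, however, the change in
$\zeta$ is multiplied by $aH/k$.

Our results concern linear, freely propagating waves on a flat
background. They do not limit the waves sourced by anisotropic stress
once the fields become inhomogeneous (Khlebnikov and Tkachev 1997). The
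extremal histories are tuned to a chosen wavenumber, and we do not
propose them as realistic models. We have also not evaluated the
constants $C$ in Theorem 3. When $\kappa\Phi_{in}$ is of order one,
therefore, the explicit bounds (\ref{15}), (\ref{17}), (\ref{22}) and
(\ref{23}) are the ones to use for numerical estimates.

\section*{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Ageeva Y A and Stepanov M A 2026 arXiv:2612.00124

Atkinson F V and Everitt W N 1978 \emph{Proc. R. Soc. Edinburgh} A
\textbf{80} 57

Bassett B A 1997 \emph{Phys. Rev.} D \textbf{56} 3439

Boonserm P and Visser M 2008 \emph{Ann. Phys.} \textbf{323} 2779
(arXiv:0801.0610)

Brustein R, Gasperini M and Veneziano G 1998 \emph{Phys. Lett.} B
\textbf{431} 277

Cembranos J A R, Maroto A L and N\'u\~nez Jare\~no S J 2016 \emph{JHEP}
03 013 (arXiv:1509.08819)

Challinor A 2000 \emph{Class. Quantum Grav.} \textbf{17} 871

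Choi G, Ke W and Olive K A 2024 \emph{Phys. Rev.} D \textbf{109} 083516

Ema Y, Jinno R and Nakayama K 2020 \emph{JCAP} 09 015 (arXiv:2006.09972)

Grishchuk L P 1975 \emph{Sov. Phys. JETP} \textbf{40} 409

Hawking S W 1966 \emph{Astrophys. J.} \textbf{145} 544

Kac M 1974 \emph{Rocky Mountain J. Math.} \textbf{4} 497

Khlebnikov S Y and Tkachev I I 1997 \emph{Phys. Rev.} D \textbf{56} 653

Kofman L, Linde A and Starobinsky A A 1997 \emph{Phys. Rev.} D
\textbf{56} 3258

Koutvitsky V A and Maslov E M 2026 arXiv:2607.10193

Maartens R and Bassett B A 1998 \emph{Class. Quantum Grav.} \textbf{15}
705

Mudrunka K and Nakayama K 2026 arXiv:2601.00378

Starobinsky A A 1979 \emph{JETP Lett.} \textbf{30} 682

Tian H and Tokareva A 2026 arXiv:2612.39412

Tilley D and Maartens R 2000 arXiv:gr-qc/0002089

Turner M S 1983 \emph{Phys. Rev.} D \textbf{28} 1243

Visser M 1999 \emph{Phys. Rev.} A \textbf{59} 427 (arXiv:quant-ph/9901030)

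Wang C, Xu Y and Zhao W 2026 arXiv:2604.12687

Wang Y, Wu Q and Xu X-J 2026 arXiv:2604.17478

Weinberg S 2004 \emph{Phys. Rev.} D \textbf{69} 023503
\par}

\end{document}
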